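# A short proof of the shrinking target theorem for the Teichmüller flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aimino, Nicol and Todd proved a spectral gap on quasi-Hölder functions for an induced Rauzy–Veech–Zorich map. They used it to prove the strong Borel–Cantelli property for nested balls under the Teichmüller flow. We give short elementary proofs of both results, and remove the two restrictions on the rate at which the balls shrink. The main point is that the time an orbit spends in a ball during one return to the cross-section is a Hölder function, uniformly in the ball. For such functions the required variance bound follows from a one-line identity.

## 1. Known results and what is new

The main theorem of Aimino, Nicol and Todd [ANT, Theorem 6.7] concerns the Teichmüller flow $\Phi_t$, written as a suspension with invariant probability $\hat\nu$. Let $U_t$ be nested balls with $E(t)=\int_0^t\hat\nu(U_s)\,ds\to\infty$, and suppose that

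$$\hat\nu(U_t)\gtrsim t^{-\gamma}\ \text{ for some }\gamma>0,\qquad \sup_t\,(\log t)\,\hat\nu(U_t)<\infty. \tag{$*$}$$

Then $\int_0^t 1_{U_s}(\Phi_sp)\,ds\sim E(t)$ for almost every $p$.

Their proof has five stages.

1. They prove a spectral gap on the quasi-Hölder space of Keller and Saussol. This uses a Lasota–Yorke inequality, a compact embedding, Hennion's theorem and the known spectral theory on Lipschitz functions.
2. They quote Young's theorem for exponential mixing of the invertible return map.
3. Following Zhang [Z], they estimate short returns using the product structure of the measure, and long returns by smoothing indicators. This is where $(*)$ enters.
4. They apply the Gál–Koksma–Schmidt theorem.
5. They pass to the flow by slicing the balls and comparing Riemann sums.

I know of no other proof of this asymptotic. Dowdall and Work [DW] later treated $\mathrm{SO}(2)$-invariant targets in discrete time, for all ergodic $\mathrm{SL}_2(\mathbb R)$-invariant measures. They use the theorems of Eskin–Mirzakhani and Avila–Gouëzel, and their targets and conclusions are different.

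**What is new.** We replace stage 1 by two inequalities which give a contraction directly. We replace stages 2–5 by three lemmas of a few lines each and the formula for the length of a chord. Apart from the standard description of the flow as a suspension, which is also the starting point of [ANT], we use only Birkhoff's theorem and elementary probability. Condition $(*)$ is not needed.

The whole proof is in Sections 3 and 4. Sections 5 and 6 are complements. They treat other notions of ball, and the theorems of [ANT] for the Zorich map, from which one more hypothesis is removed. The intermediate discrete-time statement [ANT, Proposition 6.5] is bypassed, not reproved. The extreme value and return time laws in [ANT] are obtained from the spectral gap by quoting other work, and we do not revisit them.

**Credit.** Combining a Doeblin minorisation with a second inequality in a weighted norm is a known device [HM, GNS]. So is approximation by functions of finitely many symbols [B]. Comparing return times with a linear clock comes from [K, GNO, ANT]. That integration along the flow regularises a ball is noted in [ANT, §6.2], where it is used for the semiflow, in the quasi-Hölder norm. Here we use the regularity pointwise, on the invertible map, and this removes the need to study short returns.

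## 2. Setting and statements

The letter $C$ denotes constants that may change from line to line.

### The expanding map

Let $(Y,d)$ be a compact metric space with a probability $m$ of full support. Let $T$ be a Gibbs–Markov map in the sense of [ANT], with countable partition $\{Y_a\}$ modulo null sets. This means that for each word $w$ of length $n$, the map $T^n$ has an inverse branch $I_w:Y\to Y_w$ onto the cylinder $Y_w$, with Jacobian $J_w$, and
$$\operatorname{Lip}I_w\le C\theta^n,\qquad \operatorname{Lip}\log J_w\le D,$$
where $\theta<1$. Put $m_w=m(Y_w)=\int J_w\,dm$. Since $Y$ is bounded, there is $K\ge2$ such that

$$\operatorname{Lip}I_w\le K\theta^n,\quad \operatorname{diam}Y_w<K\theta^n,\quad \frac{m_w}K\le J_w\le Km_w,\quad \operatorname{Lip}J_w\le Km_w. \tag{1}$$

The transfer operator $P$ satisfies $P^n=\sum_{|w|=n}M_w$, where $M_w\phi=J_w\cdot\phi\circ I_w$.

For $0<\alpha\le1$, the quasi-Hölder space $V_\alpha$ has norm $\|\phi\|_\alpha=|\phi|_\alpha+\|\phi\|_1$, where
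$$|\phi|_\alpha=\sup_{\varepsilon>0}\ \varepsilon^{-\alpha}\int\operatorname{osc}(\phi,B(x,\varepsilon))\,dm(x).$$
Oscillations and suprema of elements of $V_\alpha$ are essential ones.

In [ANT] the supremum is over $\varepsilon\le\varepsilon_0$ only. The two norms are equivalent. Indeed, cover $Y$ by finitely many balls $A$ of radius $\varepsilon_0/2$. Each has positive measure, and
$$m(A)\sup_A|\phi|\le\|\phi\|_1+\int\operatorname{osc}(\phi,B(x,\varepsilon_0))\,dm(x).$$
So either norm controls $\|\phi\|_\infty$, and the scales $\varepsilon>\varepsilon_0$ contribute at most $2\varepsilon_0^{-\alpha}\|\phi\|_\infty$.

**Theorem 1** (spectral gap; [ANT, Proposition 1.8]). *The map $T$ has a unique absolutely continuous invariant probability $\mu=hm$. It is mixing, $h$ is Lipschitz, and $K^{-1}\le h\le K$. There is $\rho<1$ such that, for $\phi\in V_\alpha$ and $\psi\in L^1(\mu)$,*
$$\|P^n\phi-m(\phi)h\|_\alpha\le C\rho^n\|\phi\|_\alpha,\qquad |\operatorname{Cov}_\mu(\phi,\psi\circ T^n)|\le C\rho^n\|\phi\|_\alpha\|\psi\|_{L^1(\mu)}.$$
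*In particular $P$ is quasicompact on $V_\alpha$.*

### The flow

Let $(Z,\nu,R)$ be an invertible probability-preserving extension of $(Y,\mu,T)$, with factor map $\pi$. Let $d_Z$ be a bounded pseudometric on $Z$. Let $r\in L^1(\mu)$ satisfy $\inf r>0$, and regard $r$ as a function on $Z$. Write $\bar r=\mu(r)$, and let $r_n$ be the Birkhoff sums of $r$.

For $j\in\mathbb Z$, the $j$th *digit* of $z$ is the index $a$ with $\pi R^jz\in Y_a$. Write $z\equiv_l z'$ if the digits of $z$ and $z'$ agree for $|j|<l$. We assume that, off an invariant null set,

$$z\equiv_l z',\ l\ge1\quad\Longrightarrow\quad d_Z(z,z')+|r(z)-r(z')|\le C\theta^l. \tag{H}$$

The suspension flow $\Phi_t$ acts on $X=\{(z,u):0\le u<r(z)\}$ and preserves $\hat\nu=(\nu\times\mathrm{Leb})/\bar r$. Fix $1\le q<\infty$ and give $X$ the distance $(d_Z(z,z')^q+|u-u'|^q)^{1/q}$. The metrics specified in [ANT, §6.2] have $q=2$ and $q=1$.

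**Theorem 2** (shrinking targets). *Assume (H). Let $(U_t)_{t\ge0}$ be any decreasing family of balls in $X$, not necessarily concentric, with $E(t)=\int_0^t\hat\nu(U_s)\,ds\to\infty$. Then for $\hat\nu$-almost every $p$,*
$$\frac1{E(t)}\int_0^t1_{U_s}(\Phi_sp)\,ds\longrightarrow1 .$$

### The Teichmüller flow satisfies (H)

We use the same cross-section as [ANT, §5.3], constructed by Avila, Gouëzel and Yoccoz [AGY, §4, in particular Lemma 4.3]. It has the following properties.

- It is a product $Z=\Delta\times\Theta$. The factors are relatively compact in the projectivised cones of length data and suspension data. They carry Hilbert metrics, which are bi-Lipschitz equivalent there to the Euclidean ones.
- The return map is $R(x,y)=(Tx,S_ay)$ for $x\in Y_a$. Here $T$ is Gibbs–Markov on $Y=\overline\Delta$, and the projective maps $S_a:\Theta\to\Theta$ are uniform contractions.
- The invariant probability $\nu$ has a smooth positive density and projects to $\mu$.
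- The roof is integrable and bounded away from zero, and the functions $r\circ I_a$ are uniformly Lipschitz.

Suppose $(x,y)$ and $(x',y')$ have the same digits $a_j$ for $|j|<l$. Then $x,x'$ lie in one cylinder of length $l$, and $Tx,Tx'$ lie in one cylinder of length $l-1$. Also $y,y'\in S_{a_{-1}}\cdots S_{a_{1-l}}\Theta$. These three sets have exponentially small diameter, so (H) holds after increasing $\theta$ if necessary.

Thus Theorem 2 gives [ANT, Theorem 6.7] without $(*)$. With $d_Z(z,z')=d(\pi z,\pi z')$ it also gives the semiflow version [ANT, Theorem 6.4], for every centre.

## 3. Proof of Theorem 1

Fix $n$ and put $\eta=(K\theta^n)^\alpha$. Sums below are over words of length $n$. Let $c_w$ be the mean of $\phi$ on $Y_w$. Since $Y_w\subset B(x,K\theta^n)$ for every $x\in Y_w$,

$$\sum m_w\operatorname{osc}(\phi,Y_w)\le\eta|\phi|_\alpha,\qquad \sum m_w|c_w|\le\|\phi\|_1. \tag{2}$$

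*First inequality.* By (1), $\sup J_w\le K^2J_w(x)$ and $\operatorname{osc}(J_w,B(x,\varepsilon))\le Km_w\min(1,2\varepsilon)$. The rule $\operatorname{osc}(fg)\le\sup|f|\operatorname{osc}g+\sup|g|\operatorname{osc}f$ therefore gives
$$\operatorname{osc}(M_w\phi,B(x,\varepsilon))\le K^2J_w(x)\operatorname{osc}\big(\phi,B(I_wx,K\theta^n\varepsilon)\big)+2K\varepsilon^\alpha m_w\big(|c_w|+\operatorname{osc}(\phi,Y_w)\big).$$
Integrate, change variables, sum over $w$ and use (2). We obtain

$$|P^n\phi|_\alpha\le2K^2\eta\,|\phi|_\alpha+2K\|\phi\|_1. \tag{3}$$

In particular the powers of $P$ are uniformly bounded on $V_\alpha$.

*Second inequality.* Suppose $m(\phi)=0$, and let $\bar\phi=\sum c_w1_{Y_w}$. Since $\sum c_wm_w=0$,
$$P^n\bar\phi=\sum c_w\,(J_w-m_w/K).$$
Each bracket is nonnegative and has integral $(1-1/K)m_w$. Also $\|\phi-\bar\phi\|_1\le\eta|\phi|_\alpha$ by (2). Hence

$$\|P^n\phi\|_1\le(1-1/K)\|\phi\|_1+\eta|\phi|_\alpha. \tag{4}$$

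*Contraction.* Put $\|\phi\|_*=|\phi|_\alpha+4K^2\|\phi\|_1$, and choose $n$ with $6K^2\eta\le\frac12$. If $m(\phi)=0$, then (3) and (4) give
$$\|P^n\phi\|_*\le6K^2\eta|\phi|_\alpha+(4K^2-2K)\|\phi\|_1\le\Big(1-\frac1{2K}\Big)\|\phi\|_*.$$
Therefore $\|P^k\phi\|_\alpha\le C\rho^k\|\phi\|_\alpha$ for all $k$ and all $\phi$ of mean zero.

Taking $\phi=P1-1$ shows that $P^k1$ converges uniformly to a fixed density $h$. By (1), every $P^k1$ is $K$-Lipschitz with values in $[K^{-1},K]$, and hence so is $h$.

Applying the contraction to $\phi-m(\phi)h$ gives the first estimate of the theorem. The second follows from $\|h\phi\|_\alpha\le C\|\phi\|_\alpha$ and
$$\operatorname{Cov}_\mu(\phi,\psi\circ T^k)=\int\big(P^k(h\phi)-\mu(\phi)h\big)\psi\,dm .$$
Finally, Lipschitz functions are dense in $L^1$, so $P^k\phi\to m(\phi)h$ in $L^1$ for every $\phi\in L^1$. This gives uniqueness and mixing. ∎

The flow theorem uses only the following classical consequence. *If $f,g\ge0$ are integrable and $f$ is constant on cylinders of length $n$, then*

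$$|\operatorname{Cov}_\mu(f,g\circ T^{n+k})|\le C\rho^k\mu(f)\mu(g). \tag{5}$$

Indeed, by (1), the function $P^n(hf)=\sum_w f|_{Y_w}\,J_w\cdot h\circ I_w$ has supremum and Lipschitz constant at most $C\mu(f)$. Apply $P^k$ to it and integrate against $g$.

## 4. Proof of Theorem 2

Call a sequence of functions $f_n\ge0$ *SBC* for $R$ if
$$\sum_{n<N}f_n\circ R^n\sim\sum_{n<N}\nu(f_n)\quad\text{almost everywhere,}$$
provided the series on the right diverges. The first lemma is the standard second-moment argument.

**Lemma 3.** *Let $\xi_n\ge0$ be uniformly bounded random variables with $\sum\mathbb E\xi_n=\infty$. Suppose $\operatorname{Cov}(\xi_i,\xi_j)\le C\sigma^{|i-j|}(\mathbb E\xi_i+\mathbb E\xi_j)$ for some $\sigma<1$. Then $\sum_{n<N}\xi_n\sim\sum_{n<N}\mathbb E\xi_n$ almost surely.*

*Proof.* Call the two sums $S_N$ and $e_N$. Summing the hypothesis gives $\operatorname{Var}S_N\le Ce_N$. Let $N_k$ be the first $N$ with $e_N\ge k^2$, so that $e_{N_k}=k^2+O(1)$. Then $\sum_k\mathbb E(S_{N_k}/e_{N_k}-1)^2<\infty$, so $S_{N_k}/e_{N_k}\to1$ almost surely. Both $S_N$ and $e_N$ increase and $e_{N_{k+1}}/e_{N_k}\to1$, so the full sequence converges. ∎

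Call a family of functions on $Z$ *uniformly Hölder* if there are $H$ and $\beta<1$ such that every member $f$ satisfies
$$0\le f\le H,\qquad |f(z)-f(z')|\le H\beta^l\quad\text{whenever }z\equiv_lz'.$$

**Lemma 4.** *Every uniformly Hölder sequence is SBC.*

*Proof.* Let $f,g$ be members of the sequence, let $k\ge0$, and put $l=\lfloor k/3\rfloor$. Let $\bar f,\bar g$ be their conditional expectations given the digits with $|j|<l$. These are nonnegative, have the same integrals as $f,g$, and differ from them by at most $H\beta^l$. Now
$$f\cdot g\circ R^k-\bar f\cdot\bar g\circ R^k=(f-\bar f)\cdot g\circ R^k+\bar f\cdot(g-\bar g)\circ R^k .$$
The right side has integral at most $H\beta^l(\nu(g)+\nu(f))$.

The functions $\bar f$ and $\bar g\circ R^k$ depend on two finite blocks of digits separated by at least $l$ places. By invariance of $\nu$ and (5), their covariance is at most $C\rho^l\nu(f)\nu(g)$. Hence
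$$\operatorname{Cov}_\nu(f,g\circ R^k)\le C(\beta^l+\rho^l)\big(\nu(f)+\nu(g)\big),$$
and Lemma 3 applies. ∎

**Lemma 5.** *Let $(f_t)_{t\ge0}$ be bounded nonnegative functions on a probability-preserving system $(Z,\nu,R)$, decreasing in $t$, with $\Lambda(t)=\int_0^t\nu(f_s)\,ds\to\infty$. Suppose $(f_{cn})_n$ is SBC for every $c>0$. Then for almost every $z$, and every sequence $t_n\ge0$ with $t_n/n\to\tau\in(0,\infty)$,*
$$\sum_{n:\,t_n\le t}f_{t_n}(R^nz)\sim\Lambda(t)/\tau\qquad(t\to\infty).$$

*Proof.* By monotonicity, $\sum_{cn\le t}\nu(f_{cn})=\Lambda(t)/c+O(1)$. So for almost every $z$ and all rational $c>0$,
$$\Sigma_c(t):=\sum_{cn\le t}f_{cn}(R^nz)\sim\Lambda(t)/c.$$
Take rationals $c<\tau<c'$. Then $cn\le t_n\le c'n$ for large $n$. Since $s\mapsto1_{\{s\le t\}}f_s$ is decreasing, the sum in the statement lies between $\Sigma_{c'}(t)-O(1)$ and $\Sigma_c(t)+O(1)$. Let $c,c'\to\tau$. ∎

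*Proof of Theorem 2.* Define
$$f_t(z)=\mathrm{Leb}\{u:(z,u)\in U_t\}.$$
These functions decrease in $t$ and are bounded by twice the radius of $U_0$. Also $\Lambda(t)=\bar rE(t)$.

If $U_t$ has centre $(z_0,u_0)$ and radius $\delta$, then $f_t(z)$ is the length of
$$[0,r(z))\cap\big(u_0-\ell(z),\,u_0+\ell(z)\big),\qquad \ell(z)=\big(\delta^q-d_Z(z,z_0)^q\big)_+^{1/q}.$$
Since $|a_+^{1/q}-b_+^{1/q}|\le|a-b|^{1/q}$ and $d_Z$ is bounded,
$$|f_t(z)-f_t(z')|\le C\,d_Z(z,z')^{1/q}+|r(z)-r(z')|,$$
with $C$ independent of the ball. By (H) the family $(f_t)$ is uniformly Hölder. By Lemma 4 it satisfies the hypothesis of Lemma 5.

For $p=(z,u)$, put $t_0=0$ and $t_n=r_n(z)-u$ for $n\ge1$. Birkhoff's theorem for $T$ gives $t_n/n\to\bar r$ almost everywhere. For $n\ge1$, the orbit of $p$ runs through the fibre over $R^nz$ during $[t_n,t_{n+1})$. For $s$ in that interval, $U_{t_{n+1}}\subset U_s\subset U_{t_n}$. Therefore
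$$\sum_{t_{n+1}\le t}f_{t_{n+1}}(R^nz)-O(1)\ \le\ \int_0^t1_{U_s}(\Phi_sp)\,ds\ \le\ \sum_{t_n\le t}f_{t_n}(R^nz).$$
By Lemma 5, both sums are asymptotic to $\Lambda(t)/\bar r=E(t)$. ∎

## 5. Other notions of ball

The shape of $U_t$ was used only to show that $(f_{cn})_n$ is bounded and SBC. So the theorem does not depend on the exact convention for balls.

**Balls that cross the roof.** Take decreasing balls in $Z\times\mathbb R$, and let $U_t$ be their images under $(z,u)\mapsto\Phi_u(z,0)$. Extend $r_j$ to a cocycle for $j\in\mathbb Z$. Up to endpoints, the fibre of $U_t$ over $z$ is
$$[0,r(z))\cap\bigcup_j\big(r_j(z)+u_0-\ell(R^jz),\ r_j(z)+u_0+\ell(R^jz)\big).$$
Since $\inf r>0$, only indices $|j|\le j_0$ contribute, with $j_0$ independent of $z$ and $t$. If $z\equiv_lz'$ and $l>j_0$, then by (H) corresponding endpoints differ by at most $C\theta^{l/q}$. So $(f_t)$ is again uniformly Hölder.

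**Other metrics.** For the Teichmüller flow, let $U_t$ be nested balls for the distance $d'$ of any continuous Riemannian or Finsler metric. Suppose they shrink to an interior point of $X$. Fix $\varepsilon\in(0,1)$ and choose $\varepsilon^{-1}$-Lipschitz functions on $[0,\infty)$ with
$$1_{[0,1-\varepsilon]}\le\chi^-\le1_{[0,1)},\qquad 1_{[0,1]}\le\chi^+\le1_{[0,1+\varepsilon]}.$$
If $U_t$ has centre $p$ and small radius $\delta$, put
$$f^\pm_t(z)=\int\chi^\pm\big(d'(p,(z,u))/\delta\big)\,du .$$
The integrand is $C/(\varepsilon\delta)$-Lipschitz and vanishes outside a $u$-interval of length $C\delta$. So $f_t^\pm$ is $C/\varepsilon$-Lipschitz, uniformly for large $t$, and Lemma 4 applies to both families.

We have $f_t^-\le f_t\le f_t^+$. Continuity of the metric and of the density gives
$$\limsup_{t\to\infty}\frac{\nu(f_t^+)}{\nu(f_t^-)}\le\Big(\frac{1+\varepsilon}{1-\varepsilon}\Big)^{\dim X}.$$
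Letting $\varepsilon\to0$ shows that $(f_{cn})_n$ is SBC, so the conclusion of Theorem 2 holds.

## 6. The Zorich map

This section is not needed for Theorems 1 and 2. Let $F$ be a non-uniformly expanding map in the sense of [ANT]. Thus $F$ preserves an ergodic probability $\mu_F$ on a space containing $Y$, and its first return map to $Y$ is $T$. The return time, now denoted $r$, has a constant value $r(a)$ on each $Y_a$, and $\mu_F|_Y=\mu/\bar r$.

**Theorem 6.** *Let $\phi_n\ge0$ be supported in $Y$ and bounded in $V_\alpha$.*

*(a) If $(\phi_n)$ is decreasing, it is SBC for $F$.*

*(b) Suppose $F$ is mixing and $m(r>n)$ decays exponentially. Then there is $\kappa<1$ such that, for $\phi\in V_\alpha$ and $\psi\in L^1(\mu_F)$ supported in $Y$,*
$$|\operatorname{Cov}_{\mu_F}(\phi,\psi\circ F^n)|\le C\kappa^n\|\phi\|_\alpha\|\psi\|_{L^1(\mu_F)}.$$
*In this case $(\phi_n)$ is SBC for $F$ even if it is not decreasing.*

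Part (a) is [ANT, Theorem 2.7], which for nested balls and the Zorich map is their Theorem 2.8. Part (b) is their Theorem 2.11 and Corollary 2.12, without their additional hypothesis that $\operatorname{Lip}I_a$ decays exponentially in $r(a)$. Scalar renewal theory replaces their operator renewal theory and aperiodicity argument. The device of subtracting a constant from a log-Lipschitz density is borrowed from coupling arguments; see [KKM].

*Proof of (a).* By Theorem 1 and Lemma 3, every nonnegative bounded sequence in $V_\alpha$ is SBC for $T$. Apply Lemma 5 to $T$ and $f_t=\phi_{\lfloor t\rfloor}$. Take for $t_n$ the successive times at which an $F$-orbit visits $Y$, and for $z$ its first point in $Y$. Almost surely $t_n/n\to\bar r$, and the claim follows. ∎

*Proof of (b).* Extend $r$ additively to words, and put $Q_n=\sum_{r(w)=n}M_w$, with $Q_0$ the identity. For $\psi$ supported in $Y$,
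$$\int_Y\phi\cdot\psi\circ F^n\,dm=\int Q_n\phi\cdot\psi\,dm.$$
The cylinders with $r(w)=n$ are disjoint, so $Q_n1\le K$. It suffices to prove

$$\|Q_n\phi-m(\phi)h/\bar r\|_\infty\le C\kappa^n\|\phi\|_\alpha. \tag{6}$$

Applied to $h\phi/\bar r$, this gives the covariance bound, and Lemma 3 then gives SBC.

*Step 1: subtracting a constant.* Put $d_*(x,y)=\sup_w\theta^{-|w|}d(I_wx,I_wy)$, allowing the empty word. Then $d\le d_*\le Kd$, and each $I_a$ contracts $d_*$ by the factor $\theta$.

Choose $L$ with $L':=\theta L+D<L$. Let $\mathcal C$ be the convex cone of positive functions whose logarithm is $L$-Lipschitz for $d_*$. It contains $1$, every $J_w$, and $h$. Its members satisfy $\sup v\le A\inf v$ for a fixed $A$.

If $v\in\mathcal C$, then $\log M_av$ is $L'$-Lipschitz. For $0<\varepsilon<1/A$, the function
$$N_av:=M_av-\varepsilon\,m(M_av)$$
is at least $(1-\varepsilon A)M_av$, so its logarithm is $L'/(1-\varepsilon A)$-Lipschitz. Fix $\varepsilon$ small enough that every $N_a$ preserves $\mathcal C$. Define $N_w$ by composing in the same order as for $M_w$, and put $W_n=\sum_{r(w)=n}N_w$. Then
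$$\sum_{|w|=l}m(N_wv)=(1-\varepsilon)^lm(v).$$

By the tail assumption, we can choose $s>1$ with $b:=1+A\int(s^r-1)\,dm<(1-\varepsilon)^{-1}$. For $v\in\mathcal C$ we have $\sum_as^{r(a)}m(M_av)=\int s^rv\,dm\le b\,m(v)$. Iterating gives

$$\int s^{r_l}\,dm\le b^l,\qquad \sum_ns^n\|W_nv\|_\infty\le A\sum_l\big((1-\varepsilon)b\big)^lm(v)\le C\,m(v). \tag{7}$$

*Step 2: renewal.* For $k\ge1$ put $p_k(v)=\frac\varepsilon{1-\varepsilon}m(W_kv)$, so that $\sum_kp_k(v)=m(v)$. Write $M_av=N_av+\frac\varepsilon{1-\varepsilon}m(N_av)$. Expand each $M_w$ according to the first factor in which the constant term is chosen. This gives
$$Q_nv=W_nv+\sum_{k=1}^np_k(v)\,Q_{n-k}1 .$$
For the generating functions, with $|\zeta|<1$, it follows that
$$Q(\zeta)v=W(\zeta)v+\frac{p(\zeta,v)}{1-p(\zeta,1)}\,W(\zeta)1 .$$
By (7), $W(\zeta)v$ and $p(\zeta,v)$ are analytic and $O(m(v))$ for $|\zeta|<s$.

The numbers $p_k(1)$ form a probability distribution which charges every value of $r$. These values have greatest common divisor $1$, because $F$ is mixing. So the only zero of $1-p(\zeta,1)$ in the closed unit disc is a simple zero at $1$. The same holds in a slightly larger disc. Cauchy's formula now gives $\kappa_0<1$ and a function $h_*$ such that

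$$Q_nv=m(v)\big(h_*+O(\kappa_0^n)\big), \tag{8}$$

uniformly on $Y$ and in $v\in\mathcal C$. Taking $v=h$ and using mixing shows that $h_*=h/\bar r$.

*Step 3: passing to $V_\alpha$.* We may assume $n$ is large. Fix $\delta>0$ with $b^\delta<s^{1/2}$. Put $l=\lfloor\delta n\rfloor$ and $G=\{r_l>n/2\}$. By (7), $m(G)\le s^{-n/2}b^l$, which is exponentially small in $n$.

Each cylinder $Y_w$ with $r(w)=n$ is contained in $G$ or disjoint from it. Indeed, $r_l$ is constant on it if $|w|\ge l$, and $r_l\ge n$ on it otherwise. These cylinders are disjoint, so $Q_n1_G\le Km(G)$.

The complement of $G$ is a union of cylinders $Y_w$ with $|w|=l$ and $r(w)\le n/2$. For each of them, (8) gives
$$Q_n1_{Y_w}=Q_{n-r(w)}J_w=m_w\big(h/\bar r+O(\kappa_0^{n/2})\big).$$
On each such cylinder, bound $\phi$ by its infimum and supremum. Positivity of $Q_n$ and (2) then yield
$$\|Q_n\phi-m(\phi)h/\bar r\|_\infty\le C\big(\kappa_0^{n/2}+\theta^{\alpha l}+m(G)\big)\|\phi\|_\alpha .$$
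This proves (6). ∎
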